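# The area-to-perimeter ratio of nodal domains: Liouville surfaces and the range for random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elon, Gnutzmann, Joas and Smilansky proposed the scaled area-to-perimeter ratio $\rho$ of nodal domains as a test that separates regular from chaotic wave functions. They conjectured that its distribution has a universal shape on separable surfaces, and that $\pi/4\le\rho\le\pi/2$ almost surely for random waves. We show that both random-wave bounds fail for a positive proportion of domains. The limiting law has a density, which is positive almost everywhere on an interval $[0,\rho_*]$ and vanishes outside it, with $1.81<\rho_*<1.8502$. For simply connected domains, and for doubly connected ones, the interval is exactly $[0,\pi/2]$. We also compute the limiting law for every nondegenerate Liouville metric. Its support and its square-root singularity are universal. It need not be monotone, and its jump at $\pi/2$ counts the cyclic coordinates.

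## 1 Introduction

Let $\psi$ be a real solution of $(\Delta+E)\psi=0$ on a surface. Its nodal domains are the components of $\{\psi\ne0\}$. Blum, Gnutzmann and Smilansky [1] found that the number of these domains has different statistics in separable and in chaotic billiards. Chaotic eigenfunctions are expected to resemble Berry's Gaussian random wave [2], for whose domains Bogomolny and Schmit [3] proposed a percolation model.

To describe the shape of a domain of area $A$ and perimeter $L$, Elon *et al* [4] introduced

$$\rho=\frac{A\sqrt E}{L}.$$

On a compact surface they averaged $\delta_\rho$ first over the domains of one eigenfunction, and then over the eigenvalues in $[E,(1+g)E]$, with $g>0$ fixed. For random waves they averaged over the domains inside a fixed region, and then over the ensemble. We denote the limits as $E\to\infty$ by $P_{\rm sep}$ and $P_{\rm rw}$.

For a rectangle they obtained

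$$P_{\rm rec}(\rho)=\frac{4}{\rho\sqrt{8\rho^2-\pi^2}},\qquad \frac{\pi}{\sqrt8}<\rho<\frac\pi2, \tag{1}$$

and they found similar formulae for the disc and for simple surfaces of revolution. They suggested that five features hold for all separable surfaces: (i) existence of the limit, (ii) the support in (1), (iii) an analytic, decreasing density, (iv) an inverse square-root singularity at $\pi/\sqrt8$, and (v) a jump at $\pi/2$.

For random waves, simulations led them to suggest that almost surely

$$\pi/4\le\rho\le\pi/2. \tag{2}$$

For convex domains these are the inequalities of Makai [5] and Pólya [6]. The upper one also holds for domains with at most one hole [7]. See [8] for a review.

Since then, Nazarov and Sodin [9] have proved a law of large numbers for the nodal count, and Sarnak and Wigman [10] have proved one for the topology of the domains. The closest later work is that of Beliaev and Wigman [11]. They obtained the limiting law of the area, determined its support, and explained that their method also gives a joint limiting law for area and perimeter. The existence of $P_{\rm rw}$ is therefore essentially known. To our knowledge, neither conjecture of [4] has been decided.

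We prove the following.

- For nondegenerate Liouville metrics, $P_{\rm sep}$ is given by one explicit formula. Features (i), (ii) and (iv) always hold, while (iii) and (v) can fail.
- $P_{\rm rw}$ has the same null sets as Lebesgue measure on an interval $[0,\rho_*]$, with $1.81<\rho_*<1.8502$. Both inequalities in (2) are therefore false.
- An analogous statement holds for each fixed number of holes. For no hole, or one hole, the end point is exactly $\pi/2$.

Several tools are borrowed. The counting in action variables follows [1, 4], and the link between $\rho$ and the local partition of energy is the heuristic of [4, Appendix A]. Realizing nodal domains by Runge approximation is the method of [11, 12, 13]. Our upper bound uses interior parallels, as in [6, 14, 15], together with the minimal length of a closed nodal line, as in [16, 17]. The main new ingredients are the two constructions in Appendix B and the second-variation argument in section 3.2.

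## 2 The limiting distribution for separable surfaces

Let $x$ and $y$ each range over a circle or a compact interval, with a Dirichlet or Neumann condition at each end. Let $\mathcal M$ be the resulting surface, with the Liouville metric

$$ds^2=W\,(dx^2+dy^2),\qquad W=U(x)+V(y).$$

Here $U,V\ge0$ are smooth and $W$ has at most finitely many zeros. We assume that the metric is *nondegenerate*: each of $U,V$ is either constant or has only nondegenerate critical points, end points included.

When $V=0$ and $y\in\mathbb R/2\pi\mathbb Z$, we also allow infinite ends in $x$ that represent smooth poles. This includes the disc and the surfaces of revolution of [4]. As there, we use a basis of product eigenfunctions.

Put $c_-=-\max V$ and $c_+=\max U$. For $c_-<c<c_+$ define

$$I_1(c)=\int\sqrt{(U-c)_+}\,dx,\qquad I_2(c)=\int\sqrt{(V+c)_+}\,dy,\qquad H=\frac{I_2'}{I_2}-\frac{I_1'}{I_1}>0 .$$

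For $0<\theta<\pi/2$ let $c_\theta=U\sin^2\theta-V\cos^2\theta$, and set

$$G(\theta)=\frac{\sin^2 2\theta}{2|\mathcal M|}\iint W^2H(c_\theta)\,dx\,dy, \tag{3}$$

where $|\mathcal M|=\iint W\,dx\,dy$ is the area.

**Theorem 1.** *The weak limit $P_{\rm sep}$ exists and does not depend on $g$. Its density is*

$$P_{\rm sep}(\rho)=P_{\rm rec}(\rho)\,\frac{G(\theta)+G(\pi/2-\theta)}2,\qquad \sin2\theta=\frac{\pi^2}{4\rho^2}-1. \tag{4}$$

*It has the following properties.*

*(a) The support is $[\pi/\sqrt8,\pi/2]$, and the density is continuous and positive in the interior.*

*(b) As $\delta\to0^+$,*
$$P_{\rm sep}(\pi/\sqrt8+\delta)\sim(\sqrt8/\pi)^{3/2}\,G(\pi/4)\,\delta^{-1/2}.$$

*(c) If $\kappa\in\{0,1,2\}$ is the number of constant functions among $U,V$, then*
$$\lim_{\rho\uparrow\pi/2}P_{\rm sep}(\rho)=\frac{4\kappa}{\pi^2}.$$

*(d) There are analytic metrics for which the density is not monotone.*

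The proof is in Appendix A. For the rectangle, $U=1$ and $V=0$ give $G=1$ and a jump of $8/\pi^2$. For the disc and the sphere the jump is $4/\pi^2$.

The elliptic billiard has no jump. Each of its four symmetry classes reduces to a quarter ellipse, on which $U$ and $V$ are proportional to $\sinh^2x$ and $\sin^2y$. The domains meeting the axes form a vanishing fraction of all domains. So (4) holds for the full ellipse, with $\kappa=0$.

## 3 The limiting distribution for the random-wave ensemble

We scale to $E=1$, so that the region of observation becomes $R\mathcal D$ with $R\to\infty$. Here $\mathcal D$ is a bounded convex neighbourhood of the origin.

A *wave* is a real solution of $\Delta u+u=0$ on $\mathbb R^2$. Waves carry the topology of locally uniform convergence of all derivatives. The random wave is

$$F=\xi_0J_0(r)+\sqrt2\sum_{l\ge1}J_l(r)\,(\xi_l\cos l\phi+\xi_l'\sin l\phi),$$

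with independent standard normal coefficients. Let $\mathcal B$ be the space of finite sums of this form. It is dense in the space of waves.

A nodal domain is *regular* if it is bounded and $\nabla u\ne0$ on its boundary. Let $\mathcal R_h$ be the set of waves for which the origin lies in a regular domain with $h$ holes, and let $\mathcal R=\bigcup_h\mathcal R_h$. By the implicit function theorem, $\mathcal R_h$ is open, and the values $A,L,\rho$ of that domain depend smoothly on $u$. Every $\mathcal R_h$ is nonempty [10]. Define

$$\rho_h=\sup_{\mathcal R_h}\rho,\qquad \rho_*=\sup_h\rho_h .$$

Let $j_0=2.404825\ldots$ and $j_1=3.831705\ldots$ be the first positive zeros of $J_0$ and $J_1$.

**Theorem 2.** *For each Borel set $S$, the fraction of the nodal domains of $F$ inside $R\mathcal D$ that have $\rho\in S$ converges, almost surely and in mean, to $P_{\rm rw}(S)$. Here $P_{\rm rw}$ is a deterministic probability measure. Write $P_{\rm rw}=\sum_hP_h$, where $P_h$ is the contribution of domains with $h$ holes.*

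*(a) $P_h$ has the same null sets as Lebesgue measure on $[0,\rho_h]$. Consequently $P_{\rm rw}$ has a density that is positive almost everywhere on $[0,\rho_*]$ and zero elsewhere.*

*(b) $\rho_0=\rho_1=\pi/2$.*

*(c) The end point satisfies*
$$1.81<\rho_*\le\frac{j_1^2-j_0^2}{2j_0}<1.8502.$$

We use three standard facts.

1. $F$ is stationary and ergodic, and almost surely $F$ and $\nabla F$ have no common zero [9].
2. Every nonempty open set of waves has positive probability. For $v\in\mathcal B$, the laws of $F$ and $F+v$ have the same null sets.
3. A solution of $\Delta u+u=0$ on a simply connected planar domain is a limit of elements of $\mathcal B$, with all derivatives, uniformly on compact subsets. This is the Lax–Malgrange form of Runge's theorem [18].

Fact 2 and Fubini's theorem give, for a Borel set $\mathcal E$ of waves and $v\in\mathcal B$,

$$\mathbb P(F\in\mathcal E)>0\iff \mathbb E\,\big|\{t\in[0,1]:F+tv\in\mathcal E\}\big|>0. \tag{5}$$

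We also need two lemmas, proved in Appendices B and C. The first lengthens the outer boundary curve, whose length we call $L_{\rm out}$, at almost no cost in area.

**Lemma 1.** *There is an absolute constant $\Lambda>1$ with the following property. For every $u\in\mathcal R_h$ and $\varepsilon>0$ there is $v\in\mathcal B$ such that $u+tv\in\mathcal R_h$ for $0\le t\le1$, and*

$$A(u+v)\le A(u)+\varepsilon,\qquad L_{\rm out}(u+v)\ge\Lambda L_{\rm out}(u).$$

The second concerns the classical hexagonal wave [19],

$$\Psi(\mathbf x)=\sum_{j=1}^3\cos(e_j\cdot\mathbf x),$$

where $e_1,e_2,e_3$ are unit vectors with sum zero. The set $\{\Psi<0\}$ is the plane with one oval removed from each period cell. Let $\rho_{\rm hex}$ be its area per cell divided by the length of the oval.

**Lemma 2.** *There are regular nodal domains of waves with $\rho$ arbitrarily close to $\rho_{\rm hex}$. Moreover, $\rho_{\rm hex}>1.81$.*

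### 3.1 Existence

This is a short version of the argument of [9, 11]. Consider any class of bounded domains specified by a Borel condition on $(\rho,h)$. Let $\chi(\mathbf x)$ be the reciprocal area of the domain containing $\mathbf x$ if that domain is in the class, and zero otherwise. The Faber–Krahn inequality gives $\chi\le1/(\pi j_0^2)$.

The number of domains of the class inside $R\mathcal D$ is at most $\int_{R\mathcal D}\chi$. For fixed $\varepsilon,d$ and large $R$, it is at least the integral of $\chi$ over those points of $(1-\varepsilon)R\mathcal D$ whose domain has diameter below $d$.

Apply the ergodic theorem, and then let $\varepsilon\to0$ and $d\to\infty$. The number of domains per unit area tends almost surely to $\mathbb E\chi(0)$. Hence

$$P_h(S)=\frac{\mathbb E[A^{-1};\,F\in\mathcal R_h,\ \rho\in S]}{\mathbb E[A^{-1};\,F\in\mathcal R]}, \tag{6}$$

and likewise for $P_{\rm rw}$. The denominator is positive by fact 2. Convergence in mean follows because fractions are bounded.

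### 3.2 Absolute continuity

Fix $u\in\mathcal R_h$, and let $\omega$ be its domain at the origin, with $u>0$ there, say. We claim that for some $v\in\mathcal B$, the first or the second derivative of $t\mapsto\rho(u+tv)$ is nonzero at $t=0$.

For any wave $v$, write the perturbed boundary as an outward normal graph $\eta_t(s)$ over $\partial\omega$, where $s$ is arc length. With $\gamma$ the signed curvature,

$$L=\int\sqrt{(1+\gamma\eta)^2+(\partial_s\eta)^2}\,ds,\qquad A=A(u)+\int\big(\eta+\tfrac12\gamma\eta^2\big)\,ds .$$

Differentiating the equation $u+tv=0$ at $t=0$ gives

$$\dot\eta=\frac v{|\nabla u|},\qquad \ddot\eta=\frac{\dot\eta^2\,\partial_n^2u+2\dot\eta\,\partial_nv}{|\nabla u|}.$$

Also $\ddot L=\int(\gamma\ddot\eta+(\partial_s\dot\eta)^2)\,ds$ and $\ddot A=\int(\ddot\eta+\gamma\dot\eta^2)\,ds$. So the function $Z(t)=\rho(u)L(u+tv)-A(u+tv)$ satisfies

$$\ddot Z(0)\ge c\int_{\partial\omega}(\partial_sv)^2\,ds-C\int_{\partial\omega}\big(v^2+|v||\nabla v|\big)\,ds, \tag{7}$$

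where $c,C>0$ depend only on $u$.

Take for $v$ the real and the imaginary part of $w=\exp(\tau x+i\sqrt{1+\tau^2}\,y)$. Both are waves. Whatever the direction of the tangent, $|\partial_sw|^2\ge\tau^2|w|^2$. For $\tau\ge1$, the two right-hand sides of (7) therefore add up to at least

$$(c\tau^2-C'\tau)\int_{\partial\omega}|w|^2\,ds,$$

which is positive for large $\tau$. Thus $\ddot Z(0)>0$ for some wave $v$, and by density for some $v\in\mathcal B$. Since $Z=L\cdot(\rho(u)-\rho(u+tv))$, the claim follows.

Choose a convex open neighbourhood $\mathcal U\subset\mathcal R_h$ of $u$ on which the same derivative stays nonzero. Each line parallel to $v$ meets $\mathcal U$ in an interval on which $\rho$ has at most one critical point. If $|S|=0$, the line therefore meets $\mathcal U\cap\{\rho\in S\}$ in a null set. By (5), this set of waves has probability zero. Countably many such neighbourhoods cover $\mathcal R_h$, so (6) gives $P_h(S)=0$.

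### 3.3 Positivity

Let $S\subset(0,\rho_h)$ have positive Lebesgue measure. Choose $u_0\in\mathcal R_h$ such that $S\cap(0,\rho(u_0))$ has positive measure. Apply Lemma 1 repeatedly, with $\varepsilon=2^{-i}$, to obtain waves $u_{i+1}=u_i+v_i$. The areas stay bounded and the perimeters tend to infinity, so $\rho(u_i)\to0$.

For some $i$ there is then a compact interval $Q$, lying strictly between $\rho(u_i)$ and $\rho(u_{i+1})$, with $|S\cap Q|>0$. For all $u$ in a neighbourhood of $u_i$, the segment $u+tv_i$, $0\le t\le1$, stays in $\mathcal R_h$, and its values of $\rho$ cover $Q$.

A smooth function of one variable maps null sets to null sets. Hence $\rho(u+tv_i)\in S$ for a set of $t$ of positive measure. Fact 2, (5) and (6) now give $P_h(S)>0$. This proves part (a).

### 3.4 The end points

Let $\omega$ be a regular domain with $h$ holes. Inside each inner boundary curve, $u$ is a Dirichlet eigenfunction with eigenvalue 1. By the Faber–Krahn and isoperimetric inequalities, that curve has length at least $2\pi j_0$. Thus $2\pi h\le L/j_0$.

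Let $d$ be the distance to $\partial\omega$, and let $\ell(t)$ be the length of $\{d=t\}\cap\omega$. Sz.-Nagy's inequality [20] states that $\ell(t)\le L+2\pi(h-1)_+t$ for almost every $t>0$. Therefore

$$\ell(t)\le L\,(1+t/j_0). \tag{8}$$

Put $T=j_1-j_0$. Let $f(t)=-J_0(j_0+t)$ on $[0,T]$, and $f(t)=f(T)$ for $t>T$. Then $f$ is nondecreasing and $f(0)=f'(T)=0$. Bessel's equation and an integration by parts give

$$\int_0^T(f'^2-f^2)(1+t/j_0)\,dt=0 .$$

The first Dirichlet eigenvalue of $\omega$ is 1. Testing with $f(d)$, and using the coarea formula and (8), we get

$$f(T)^2A\le\int_0^T\big(f'^2+f(T)^2-f^2\big)\,\ell\,dt\le f(T)^2L\int_0^T(1+t/j_0)\,dt .$$

The last integral equals $(j_1^2-j_0^2)/(2j_0)$. With Lemma 2, this proves part (c).

For $h\le1$ we have $\ell\le L$. The choice $f=\sin t$, $T=\pi/2$ then gives the known bound $\rho\le\pi/2$. It remains to approach this value.

For $h=1$, use the annuli between consecutive zeros of $J_0(r)$. Their ratio is half their width, which tends to $\pi/2$.

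For $h=0$, take a convex domain with analytic boundary close to a long rectangle, scaled to have first eigenvalue 1. Its ratio is close to $\pi/2$. Its ground state extends as a solution across the boundary, where its gradient is nonzero by Hopf's lemma. Fact 3 gives waves with a regular, simply connected domain of nearly the same ratio. This proves part (b). ∎

## 4 Conclusions

1. Every nondegenerate Liouville surface has the limiting law (4), with support $[\pi/\sqrt8,\pi/2]$ and an inverse square-root singularity at the lower end.
2. Monotonicity and the jump at $\pi/2$ are not universal. The jump is $4/\pi^2$ per cyclic coordinate, and it is absent for the ellipse.
3. The random-wave law has support $[0,\rho_*]$, which extends beyond the separable support on both sides. The support alone therefore distinguishes the two cases.
4. Makai's bound fails at every connectivity. Pólya's bound fails too, but only for domains with at least two holes.
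5. We have not determined $\rho_*$ exactly, and do not know whether it equals $\rho_{\rm hex}$. We also give no numerical estimate of the weight outside (2), which the simulations of [4] suggest is very small. Any application to chaotic billiards still depends on Berry's conjecture.

## Appendix A. Derivation of the distribution for Liouville surfaces

We first take compact coordinate ranges. Poles are treated in A.4.

### A.1 The limit formula

Let $\alpha_m(E)$ and $\beta_n(E)$ be the ordered eigenvalues of $-\partial_x^2-EU$ and $-\partial_y^2-EV$. Their sum is continuous and strictly decreasing in $E$. It is nonnegative at $E=0$ and tends to $-\infty$, so it has exactly one zero $E_{mn}=k^2\ge0$.

These zeros enumerate the spectrum. For $k>0$ the eigenfunctions are products $X(x)Y(y)$ with

$$X''+k^2(U-c)X=0,\qquad Y''+k^2(V+c)Y=0,\qquad c=\beta_n/k^2\in[c_-,c_+].$$

Sturm comparison on short intervals gives two estimates, uniformly in $c$.

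- The number of zeros of $X$ in an interval is $\frac k\pi\int\sqrt{(U-c)_+}\,dx+o(k)$, the integral being over that interval.
- Where $U-c$ is bounded below by a positive constant, consecutive zeros are at distance $\pi(1+o(1))/(k\sqrt{U-c})$.

The same holds for $Y$. Since $X$ and $Y$ have $m+O(1)$ and $n+O(1)$ zeros,

$$(m,n)=\frac k\pi\big(I_1(c),I_2(c)\big)+o(k). \tag{9}$$

The functions $I_1,I_2$ are absolutely continuous. The first decreases strictly to zero, and the second increases strictly from zero. So the main term of (9) is a homeomorphism from $(0,\infty)\times[c_-,c_+]$ onto the closed quadrant without its vertex, and it is homogeneous in $k$.

Counting lattice points in sectors, the number of states with $k\le K$ and $c$ in an interval $Q$ is

$$\frac{K^2}{2\pi^2}\int_Q(I_1I_2'-I_1'I_2)\,dc+o(K^2).$$

Over the full range of $c$, the integral equals

$$\frac12\iint\int_{-V}^{U}\frac{W\,dc}{\sqrt{(U-c)(V+c)}}\,dx\,dy=\frac\pi2|\mathcal M| .$$

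Hence in the spectral window $c$ has the limiting density $2I_1I_2H/(\pi|\mathcal M|)$. In particular, the end points $c_\pm$ carry no mass.

Now let $k\to\infty$ while $c$ tends to an interior value. The nodal domains are coordinate rectangles. By the first Sturm estimate, their positions have the limiting density

$$\frac{\sqrt{(U-c)_+(V+c)_+}}{I_1I_2}.$$

Where this is positive, define $\theta$ by $U-c=W\cos^2\theta$ and $V+c=W\sin^2\theta$, so that $c=c_\theta$. By the second estimate, the metric side lengths are asymptotic to $\pi/(k\cos\theta)$ and $\pi/(k\sin\theta)$. Thus

$$\rho\to\frac{\pi}{2(\cos\theta+\sin\theta)}. \tag{10}$$

The joint limiting density of $(c,x,y)$ is $HW\sin2\theta/(\pi|\mathcal M|)$, and $dc=W\sin2\theta\,d\theta$. So $\theta$ has density $\frac2\pi G(\theta)$. The map (10) identifies $\theta$ with $\pi/2-\theta$ and sends the uniform law to (1). This proves (4).

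### A.2 Continuity and the ends of the support

If $U$ and $V$ are both constant, then $G=1$. Assume that at least one is not.

If $V$ is constant, then $I_2'/I_2=1/(2(c-c_-))$. Otherwise, $I_2'=\frac12\int_{V+c>0}(V+c)^{-1/2}dy$ is continuous except at finitely many points $c_i$, which come from critical values and end values of $V$. By nondegeneracy, its singularities are at most logarithmic. Near $c_-$ we have $I_2\asymp(c-c_-)^\beta$ and $I_2'\asymp(c-c_-)^{\beta-1}$, with $\beta=1$ or $3/2$.

The same reasoning applies to $I_1$. Enlarging the set of $c_i$, we obtain in all cases

$$\frac{I_2'}{I_2}\le\frac C{c-c_-}+\mathcal L(c),\qquad -\frac{I_1'}{I_1}\le\frac C{c_+-c}+\mathcal L(c), \tag{11}$$

where $\mathcal L(c)=C\sum_i\big|\log|c-c_i|\big|$. Moreover,

$$c_\theta-c_-=(\max V-V)+W\sin^2\theta,\qquad c_+-c_\theta=(\max U-U)+W\cos^2\theta. \tag{12}$$

Multiply (11) by $W^2\sin^22\theta$ and put $c=c_\theta$. By (12), the two fractions contribute at most $CW$. The logarithms contribute a function whose $L^2$ norm is

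$$O\big(\sin^22\theta\,(1+|\log\sin2\theta|)\big).$$

To see this, integrate first in a variable whose coefficient is not constant, say $x$, and use $|\{|U-a|<\varepsilon\}|\le C\sqrt\varepsilon$, uniformly in $a$.

The integrand of (3) is therefore uniformly integrable. The level sets of $c_\theta$ are null, so Vitali's theorem shows that $G$ is continuous on $(0,\pi/2)$. It is positive because $H>0$. This gives parts (a) and (b).

Let $\theta\to0$. The contributions of the logarithms and of $1/(c_+-c)$ tend to zero. By (12), the contribution of $1/(c-c_-)$ tends to zero wherever $V<\max V$. Thus $G(0^+)=0$ if $V$ is not constant. If $V$ is constant, $I_2'/I_2$ contributes exactly $\cos^2\theta$ to $G$, so $G(0^+)=1$.

The limit at $\pi/2$ is the same with $U$ in place of $V$. Since $P_{\rm rec}\to8/\pi^2$ there, part (c) follows.

### A.3 A density that is not monotone

Take $V=0$ and $U=\frac52+\frac32\tanh Nx$ on $[-1,1]$, so that $\int U\,dx=5$. Keeping only the $I_1$ term in (3) gives

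$$\int_{\theta_1}^{\theta_2}\frac{G\,d\theta}{\sin2\theta}\ge\frac1{10}\int_0^1U\log\frac{I_1(U\sin^2\theta_1)}{I_1(U\sin^2\theta_2)}\,dx .$$

As $N\to\infty$, $U\to4$ on $(0,1]$, and $I_1(c)\to\sqrt{(1-c)_+}+\sqrt{4-c}$ uniformly. Choose $\theta_2=\pi/6$ and $\theta_1=\pi/6-\delta$. The limit of the right-hand side is then at least a constant times $\sqrt\delta$.

So for large $N$, an interval of length $O(\delta)$ next to $\rho=\pi/(1+\sqrt3)$ has mass at least a constant times $\sqrt\delta$. By (b), a monotone density would be nonincreasing, hence at most $1/(\rho-\pi/\sqrt8)$. It would give that interval mass $O(\delta)$. Taking $\delta$ small and then $N$ large proves (d).

### A.4 Poles

At a pole $x\to-\infty$ we have $U\asymp U'\asymp e^{2x}$. States are labelled by the angular mode and the number of radial zeros. Comparison with $J_0(Cke^x)$ shows that $X$ has $O(1+ke^{x_0})$ zeros in $x<x_0$. So (9) and the rest of A.1 remain valid.

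In (11) the only new term is $|I_1'(c)|=O(c^{-1/2})$ as $c\to0$. It contributes $O(W^{3/2}\sin\theta)$ to the integrand of (3), which is integrable and vanishes as $\theta\to0$. The exponential decay of $W$ controls the tails of the other terms uniformly. So A.2 also remains valid. ∎

## Appendix B. Construction of nodal domains with extreme ratios

### B.1 Wrinkling the outer boundary

We prove Lemma 1. Let $u>0$ on its domain $\omega$. Let $\Gamma$ be the outer boundary curve and $D$ the region it encloses. Since $\Gamma$ is analytic, a Riemann map $\Phi$ from $D$ onto the unit disc extends conformally across $\Gamma$.

Near $\Gamma$, use the coordinates defined by $\Phi=e^{-q+ip}$. Then

$$u=b(p)\,q+O(q^2),$$

with $b$ positive and analytic. Solving the Dirichlet problem for $\log b$ gives a function $B$, holomorphic near $\overline D$, with $B=b(p)e^{i\alpha(p)}$ on $\Gamma$ for some real function $\alpha$.

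For a large integer $N$, let $D_N$ be the region enclosed by the curve $q=-2/N$. Set

$$v_N^0=\frac1{4N}\operatorname{Re}(B\Phi^N),\qquad w_N=\tfrac14Y_0(|\cdot|)*\big(v_N^0\mathbf 1_{D_N}\big),\qquad v_N=v_N^0-w_N .$$

The function $v_N^0$ is harmonic, and $\frac14Y_0(|\cdot|)$ is a fundamental solution of $\Delta+1$. Hence $(\Delta+1)v_N=0$ in $D_N$.

On $D_N$, the function $v_N^0$ is $O(N^{-1})$ uniformly and $O(N^{-3/2})$ in $L^2$. The kernel is locally square integrable, and its gradient is locally integrable. Therefore $w_N=O(N^{-3/2})$ and $\nabla w_N=O(N^{-1})$ uniformly.

Put $u_t=u+tv_N$, $z=Nq$ and $\varphi=Np+\alpha(p)$. Uniformly for $|z|\le1$ and $0\le t\le1$,

$$\begin{aligned}
Nu_t/b&=z+\tfrac t4e^{-z}\cos\varphi+o(1),\\
\partial_qu_t/b&=1-\tfrac t4e^{-z}\cos\varphi+o(1),\\
\partial_pu_t/b&=-\tfrac t4e^{-z}\sin\varphi+o(1).
\end{aligned} \tag{13}$$

Since $e/4<1$, the function $u_t$ is negative at $z=-1$, positive at $z=1$, and has $\partial_qu_t>0$ in between. Its zero set in this layer is thus a single regular closed curve $q=q_t(p)$.

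Fix a small $q_*>0$. For $1/N\le q\le q_*$ we have $u\ge b/(2N)$ and $|v_N^0|\le b/(2eN)$, so $u_t>0$. Further inside $D$, $v_N\to0$ in $C^1$. So the domain keeps its $h$ holes, and its area tends to $A(u)$.

At $t=1$, (13) gives

$$|q_1'(p)|\ge\frac{|\sin\varphi|}{4e(1+e/4)}-o(1)\ge\frac{|\sin\varphi|}{20}-o(1).$$

The coordinates are conformal and $\varphi$ oscillates rapidly. Hence the lower limit of the new outer length is at least $L_{\rm out}(u)$ times

$$\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\frac{\sin^2\varphi}{400}}\,d\varphi>1 .$$

Take $\Lambda$ strictly between 1 and this number, and fix $N$ large. By fact 3, approximate $v_N$ by some $v\in\mathcal B$, in $C^1$ on the closed region enclosed by $z=-1$. The required properties persist, uniformly in $t$. ∎

### B.2 Closing up the hexagonal wave

We prove the first assertion of Lemma 2. Appendix C shows that $\Psi<0$ on the boundary of each Voronoi cell of its period lattice, and that its zero set in the cell is one regular oval. We modulate the three amplitudes so that the pattern changes sign outside a large hexagon.

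Let $R=\sqrt3\pi M$ with $M$ a large integer. Put

$$t_j=e_j\cdot\mathbf x,\qquad s_j=e_j^\perp\cdot\mathbf x/R,$$

where $\perp$ is rotation by $\pi/2$. Then $\sum t_j=\sum s_j=0$. With the $e_j$ ordered anticlockwise, $s_3-s_2=\sqrt3\,t_1/R$, and cyclically.

Fix small $\delta,\eta>0$. Take a Fejér mean

$$a(s)=\sum_{n\ \rm odd}a_n\cos(n\pi s/2)$$

of the square wave $\operatorname{sign}\cos(\pi s/2)$. Choose it to be within $\eta$ of the square wave at distance at least $\delta$ from the odd integers. The function $a$ is even, $|a|\le1$, and $a(s+2)=-a(s)$.

For large $R$, the finite sum

$$u_R=\sum_{j=1}^3\sum_na_n\cos\frac{n\pi s_j}2\,\cos\Big(t_j\sqrt{1-(n\pi/2R)^2}\Big)$$

is a wave. On $|\mathbf x|\le2R$ it satisfies, with any fixed number of derivatives,

$$u_R=\sum_ja(s_j)\cos t_j+O(1/R). \tag{14}$$

By Sard's theorem, adding a suitable arbitrarily small combination of $\cos t_1$ and $\sin t_1$ makes zero a regular value. We do so, keeping (14).

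Consider the hexagons

$$K=\{\max_j|s_j|\le1\}\subset K'=\{\max_{i,j}|s_i-s_j|\le2\}.$$

At a point of $K'$ where $|s_1|$ is the largest of the three moduli,

$$|s_1|=|s_2|+|s_3|,\qquad |s_2|,|s_3|\le2-|s_1|. \tag{15}$$

In particular $\max_j|s_j|\le4/3$ and $\min_j|s_j|\le2/3$ throughout $K'$.

*A positive barrier.* On the side $s_3-s_2=2$ of $K'$ we have $t_1=2\pi M$, so $\cos t_2=\cos t_3$. Also $a(s_3)=-a(s_2)$. The second and third terms of (14) therefore cancel. Since $|s_1|\le2/3$ on this side,

$$u_R=a(s_1)+O(1/R)>0 .$$

The main term of (14) has sixfold symmetry, so $u_R>0$ on all of $\partial K'$.

*The interior.* On $(1-\delta)K$, the wave $u_R$ is within $O(\eta)+o(1)$ of $\Psi$ in $C^1$. Consider the cells that meet $(1-2\delta)K$. Their number is comparable to $R^2$. In each of them, $\{u_R<0\}$ is the cell with one oval removed. Its area and the length of the oval approach those for $\Psi$, uniformly, as $R\to\infty$ and then $\eta\to0$.

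These pieces join along the cell boundaries, so they belong to a single nodal domain $\omega$. The barrier gives $\omega\subset K'$. Hence $\omega$ is regular.

*The corners.* Suppose $\mathbf x\in K'$ and $|s_1|>1+2\delta$. By (15), $|s_2|,|s_3|<1-2\delta$. Within any fixed distance of $\mathbf x$, the wave $u_R$ is then close to

$$-\cos t_1+\cos t_2+\cos t_3,$$

which is a translate of $-\Psi$. So $\mathbf x$ lies in a translated cell on whose boundary $u_R>0$, and $\mathbf x\notin\omega$. By symmetry, $\omega\subset(1+2\delta)K$.

*The transition layer.* The part of $\overline\omega$ not yet counted is covered by $O(\delta R^2)$ unit squares meeting $K'$. We show that, for large $R$, the nodal length in each is bounded by an absolute constant.

On such a square, $u_R$ is within $o(1)$, in $C^6$, of a sum $\sum b_j\cos t_j$ with constant coefficients and $\frac12\le\max|b_j|\le1$. Orient the squares along two orthogonal directions $\nu$, for each of which the three numbers $|e_j\cdot\nu|$ are distinct and nonzero. Along a line in either direction, the sum has six distinct frequencies.

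A Vandermonde determinant shows that at every point one of its derivatives of order $0,\dots,5$ exceeds an absolute constant in modulus. Its derivatives up to order 6 are bounded. Both statements pass to $u_R$. By Rolle's theorem, $u_R$ has a bounded number of zeros on each unit segment in these directions. Integrating the two zero counts bounds the nodal length in the square.

The layer thus contributes $O(\delta R^2)$ to both $A$ and $L$. Letting $R\to\infty$, and then $\eta,\delta\to0$, gives $\rho\to\rho_{\rm hex}$. ∎

## Appendix C. Area and perimeter of the oval

The period lattice of $\Psi$ has spacing $4\pi/\sqrt3$ and cell area $8\pi^2/\sqrt3>45.58$. Critical points satisfy $\sin t_1=\sin t_2=\sin t_3$. The critical values are therefore $-3/2$, $-1$ and $3$, the last occurring only at lattice points.

The Jacobi–Anger expansion gives

$$\Psi/3=J_0(r)-2J_6(r)\cos6\phi+\epsilon(r,\phi),\qquad \epsilon=2\sum_{m\ge2}(-1)^mJ_{6m}(r)\cos6m\phi .$$

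For $r\le2.42$, the bound $|J_n(r)|\le(r/2)^n/n!$ and the identity $2J_n'=J_{n-1}-J_{n+1}$ show that $|\epsilon|$, $|\partial_r\epsilon|$ and $|\partial_\phi\epsilon|$ are below $10^{-6}$. On $[2.39,2.42]$, the alternating power series give

$$0.51<J_1<0.53,\qquad 0.0032<J_6<0.0036,\qquad 0<J_6'<6J_6/r<0.0091 .$$

Since $J_0'=-J_1$, we have $J_0(2.39)>0.0075$ and $J_0(2.42)<-0.0075$. On $[0,2.42]$, $J_0$ decreases and $J_6$ increases. So $\Psi>0$ for $r\le2.39$, and $\Psi<0$ at $r=2.42$. Between these radii,

$$\partial_r\Psi/3<-0.49,\qquad |\partial_\phi\Psi/3|<0.044 .$$

The zero set there is thus an oval $r=r(\phi)$ with $|r'|<0.09$. Outside the discs of radius $2.42$ about the lattice points, $\Psi<0$. Otherwise, by periodicity, $\Psi$ would have a further nonnegative critical value there.

On the oval, $J_0(r)=-J_1(\tilde r)(r-j_0)$ for some $\tilde r\in[2.39,2.42]$. Also

$$0.01207<2J_6(r)/J_1(\tilde r)<0.01412 .$$

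It follows that

$$|r(\phi)-j_0+0.0131\cos6\phi|<0.0011 .$$

So the mean of $r(\phi)$ is below $2.406$. Its variance is at most $0.015^2$, because its values lie in an interval of length $0.03$. Using $\sqrt{r^2+r'^2}\le r+r'^2/(2r)$, we obtain

$$A_{\rm oval}<\pi\,(2.406^2+0.015^2)<18.19,\qquad L_{\rm oval}<2\pi\Big(2.406+\frac{0.09^2}{2\cdot2.39}\Big)<15.13 .$$

Therefore

$$\rho_{\rm hex}>\frac{45.58-18.19}{15.13}>1.81 ,$$

which completes the proof of Lemma 2. ∎
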